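\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\SEFE}{\textnormal{\textsc{SEFE}}}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\att}{att}

\title{Simultaneous Planarity and the Shared Graph:\\ Shorter Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sunflower case of \textsc{Simultaneous Embedding With Fixed Edges} (\SEFE), we look for planar drawings of $k$ graphs that agree on their shared graph~$G$. Fink, Pfretzschner, and Rutter showed that \SEFE{} is NP-complete if $G$ is a tree and the union graph has maximum degree~4. They also gave FPT algorithms for the vertex cover number of $G$ plus its maximum number of degree-1 neighbors, and for the number of cutvertices of $G$ plus its maximum degree.

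We give shorter proofs of these three theorems. Our hardness proof is a one-step reduction from \textsc{Not-All-Equal 3-SAT}. It uses only three input graphs, which answers a question of the same authors. Both algorithms follow from one lemma that splits an instance at a block of~$G$. The lemma also shows that \SEFE{} is FPT in the number of blocks of $G$ that contain a cutvertex.
\end{abstract}

\section{Introduction}

Consider graphs $G^1,\dots,G^k$ with a common vertex set, any two of which intersect in the same \emph{shared graph}~$G$. The problem \SEFE{} (in the \emph{sunflower case}, the only one treated here) is to decide whether they have planar drawings that agree on~$G$. Such drawings let a reader compare several versions of a network without losing track of the common part. The number $k$ belongs to the input unless we fix it explicitly.

For $k=2$, the problem was recently shown to be polynomial~\cite{FPR26}. For $k\ge 3$, it is NP-complete~\cite{Sch13}, even if $G$ is a star~\cite{ADN15}. Polynomial algorithms for arbitrary $k$ exist if the components of $G$ are biconnected or subcubic~\cite{Sch13,BKR18}, and if their embeddings are prescribed~\cite{BR15}.

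Fink, Pfretzschner, and Rutter~\cite{FPR23} classified the complexity of \SEFE{} for eight parameters and all their pairs. Let $\vc(G)$, $\cv(G)$, and $\Delta$ be the vertex cover number, the number of cutvertices, and the maximum degree of $G$. Let $\Delta_1$ be the largest number of degree-1 neighbors of a vertex in~$G$. Apart from the hardness for stars and a direct variant of it, the classification consists of three theorems.
\begin{enumerate}[label=(\Alph*)]
\item \SEFE{} is NP-complete if $G$ is a tree and the union graph has maximum degree~4.
\item \SEFE{} is FPT with respect to $\vc(G)+\Delta_1$.
\item \SEFE{} can be solved in $(\Delta!)^{\cv(G)}\cdot n^{O(1)}$ time.
\end{enumerate}
Their proof of (A) needs unboundedly many input graphs, and they ask what happens for bounded~$k$. They also study parameters of the union graph, which we do not revisit. Later work has continued in that direction~\cite{DFF25,DFF26} and includes hardness for $k=3$ and union graphs of bounded pathwidth. We know of no other proofs of (A)--(C).

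In this work, we reprove all three theorems. The original proof of (A) encodes a linear order by one gadget for each three-element subset, and then transforms the instance twice, to lower the degrees and to remove cycles. In Section~\ref{sec:hard}, we observe that a tree vertex of degree~4 already is a not-all-equal clause. It then suffices to copy truth values, which three input graphs can do. Gadgets on a path, synchronized by pairs of edges, come from~\cite{FPR23}. The use of two input graphs to pass information from row to row, and of a third for the constraints, is due to Angelini et al.~\cite{ADN15}.

The original proofs of (B) and (C) are separate. The first uses SPQR-trees, three preprocessing steps, and an analysis of how blocks fit into the faces of P-nodes. The second contracts split components at cutvertices and exchanges their embeddings. We replace both by Lemma~\ref{lem:split} in Section~\ref{sec:split}, which turns a block of $G$ into cycles. Sections~\ref{sec:vc} and~\ref{sec:cv} differ only in what they guess before applying it. Splitting along bridges goes back to Auslander and Parter~\cite{AP61}. The closest earlier result is that of Bl\"asius et al.~\cite{BKR18}, who replace a biconnected \emph{component} of $G$ by cycles; our lemma allows the block to contain cutvertices. The wheels in Section~\ref{sec:cv} are taken from~\cite{FPR23}. As subroutines, we use the same two algorithms as the original proof of~(C). We use no lemma of~\cite{FPR23}.

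\section{Preliminaries}

All drawings are on the sphere. The \emph{rotation} of a vertex is the clockwise cyclic order of its edges, and a \emph{rotation system} specifies all rotations. Two points lie in different faces of a planar drawing if and only if some cycle separates them. A \emph{block} is a maximal connected subgraph that has no cutvertex of its own. It is \emph{large} if it is not a vertex, an edge, or a cycle. In a graph without large blocks, every vertex of degree at least~3 is a cutvertex.

\paragraph{Parameterized Complexity.}
We write $n$ for the size of the input. A problem is \emph{FPT} with respect to a parameter $p$ if it has an algorithm with running time $f(p)\cdot n^{O(1)}$ for a computable function~$f$.

\paragraph{SEFE.}
We identify an instance with its \emph{union graph} $H=G^1\cup\dots\cup G^k$. An edge is either \emph{shared} or \emph{exclusive}, and an exclusive edge of $G^i$ has \emph{color}~$i$. Adding a color thus means adding an input graph that contains~$G$. A \emph{solution} consists of planar drawings of $G^1,\dots,G^k$ that agree on all vertices and shared edges. Subgraphs of yes-instances are yes-instances. Subdividing an edge does not change the answer, so we may allow parallel exclusive edges.

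We need three known results. Only the first is used for hardness, and only for membership in~NP.

\begin{proposition}[J\"unger and Schulz~\cite{JS09}]\label{prop:js}
Suppose that $G^1,\dots,G^k$ have planar drawings that induce the same rotation system on $G$ and place the same vertices to the left of each directed cycle of $G$. Then there is a solution.
\end{proposition}

The second condition is usually phrased in terms of the faces of the components of $G$, which is equivalent because distinct faces are separated by a cycle. The result is stated for two graphs and extends by applying it to $G^1$ and each other graph.

\begin{proposition}[Schaefer~\cite{Sch13}; Bl\"asius, Karrer, and Rutter~\cite{BKR18}]\label{prop:bico}
\SEFE{} can be decided in polynomial time if each component of $G$ is biconnected or a single vertex.
\end{proposition}

\begin{proposition}[Bl\"asius and Rutter~\cite{BR15}]\label{prop:fixed}
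Given a rotation system of $G$, one can decide in polynomial time whether some solution induces it.
\end{proposition}

\section{Parameters of the Shared Graph}

We begin with the hardness result, which is independent of the rest. We then prove the splitting lemma and derive the two algorithms from it.

\subsection{Maximum Degree}\label{sec:hard}

The single face of a drawn tree is a disk. Hence a matching on the leaves can be added without crossings if and only if no two of its edges alternate in the cyclic order of the leaves. This is all the topology that the reduction needs.

\begin{theorem}\label{thm:hard}
For every fixed $k\ge3$, and hence also for $k$ in the input, \SEFE{} is NP-complete on instances whose shared graph is a tree and whose union graph has maximum degree~4.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:js}, planar rotation systems of the input graphs that agree on $G$ form a certificate. For hardness we may assume $k=3$, since further input graphs can be copies of~$G$. We reduce from positive \textsc{Not-All-Equal 3-SAT}, which is NP-complete~\cite{Lov73,Sch78}. We are given variables $x_1,\dots,x_r$ and clauses $K_1,\dots,K_m$, each a set of three variables. We seek an assignment under which each clause contains a true and a false variable.

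\emph{Gadgets.}
A \emph{switch} is a root with two leaves $a,b$, and it has one \emph{port} $(a,b)$. A \emph{clause gadget} is a root with three leaves $a,b,c$, and it has the ports $(a,b)$, $(b,c)$, $(c,a)$. The tree $G$ will consist of a sequence of gadgets and a path whose $t$-th vertex is adjacent to the root of the $t$-th gadget.

A clockwise walk around a drawing of $G$ enters each gadget once and visits its leaves consecutively, in some linear order. Call a port $(a,b)$ \emph{true} if $a$ precedes $b$ in this order. A \emph{link} of color $i$ between ports $(a,b)$ and $(a',b')$ of different gadgets consists of the edges $ab'$ and $ba'$ of color~$i$. We have two observations.
\begin{enumerate}[label=(\roman*)]
\item The ports of a clause gadget never all have the same value. The six orders of its leaves yield the six other triples of values.
\item The two edges of a link alternate if and only if its ports have different values.
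\end{enumerate}

\emph{Construction.}
The sequence consists of rows $1,\dots,m$; see Figure~\ref{fig:red}. Row $j$ starts with switches $x^j_1,\dots,x^j_r$, in this order if $j$ is odd and in reverse order if $j$ is even. It ends with a switch $p^j$, a clause gadget $g^j$, and a switch $q^j$. We add the following links.
\begin{enumerate}
\item For all $j<m$ and all $t$, link $x^j_t$ to $x^{j+1}_t$. Use color~1 for odd $j$ and color~2 for even~$j$.
\item Link $p^j$ to the first port of $g^j$ in color~1, and $q^j$ to the third port in color~2.
\item Let $u,v,w$ be the switches of row $j$ for the variables of $K_j$, from left to right. In color~3, link $u$ to $q^j$, link $v$ to the second port of $g^j$, and link $w$ to $p^j$.
\end{enumerate}
Each gadget has at most one link of each color. Thus each color is a matching on the leaves, and every vertex has degree at most~4 in the union graph.

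Moreover, two links of the same color span nested or disjoint intervals of the sequence. Indeed, the links of type~1 are nested for a fixed $j$, and they use disjoint rows for different $j$ of equal parity. Links of type~2 join neighboring gadgets. The links of type~3 in one row are nested and stay within that row.

\emph{Correctness.}
In a solution, linked ports have equal values by~(ii). So all switches of a variable have the same value, and the ports of $g^j$ carry the values of the variables in~$K_j$. By~(i), these values satisfy all clauses.

Conversely, take a satisfying assignment and draw $G$ with all gadgets on one side of the path. By~(i), we can order the leaves of the gadgets so that each port has the value of the variable to which the links connect it. The two edges of a link do not alternate by~(ii). Edges from different links of one color do not alternate because the intervals are nested or disjoint. The drawing therefore extends to all three input graphs.
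\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.95cm]
\foreach \pos/\lab in {1/{x^1_1},2/{x^1_2},3/{x^1_3},4/{x^1_4},5/{p^1},6/{g^1},7/{q^1},8/{x^2_4},9/{x^2_3},10/{x^2_2},11/{x^2_1},12/{p^2},13/{g^2},14/{q^2}}
  \node[draw,rounded corners,minimum size=6mm,inner sep=1pt] (n\pos) at (\pos,0) {$\lab$};
\foreach \s/\t in {1/11,2/10,3/9,4/8,5/6,12/13}
  \draw[thick,blue] (n\s.north) to[out=40,in=140] (n\t.north);
\foreach \s/\t in {6/7,13/14}
  \draw[thick,red,dashed] (n\s.north) to[out=40,in=140] (n\t.north);
\foreach \s/\t in {1/7,2/6,4/5,8/14,9/13,10/12}
  \draw[thick,green!50!black] (n\s.south) to[out=-40,in=-140] (n\t.south);
\end{tikzpicture}
\caption{Gadgets and links for $K_1=\{x_1,x_2,x_4\}$ and $K_2=\{x_2,x_3,x_4\}$. Color~1 is solid and above the gadgets, color~2 is dashed, and color~3 is below.}
\label{fig:red}
\end{figure}

Unless $\mathrm{P}=\mathrm{NP}$, neither the number of graphs~\cite{FPR26} nor the degree~\cite{Sch13,BKR18} can be lowered.

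\subsection{Splitting at a Block}\label{sec:split}

Let $B$ be a large block of $G$. A \emph{bridge} is either an edge outside $B$ with both ends in $B$, or a component of $H-V(B)$ together with its edges to $B$ and their ends. The vertices of a bridge $S$ that lie in $B$ are its \emph{attachments} $\att(S)$. We define \emph{$i$-bridges} in the same way, with $G^i$ in place of~$H$. A bridge is \emph{heavy} if it contains a shared edge incident to~$B$.

Since $B$ is a block, no path of shared edges outside $B$ joins two vertices of~$B$. In particular, a shared cycle that is not contained in $B$ has at most one vertex in $B$ and belongs to a single bridge. In a drawing, its \emph{inside} is the side that contains no edge of~$B$.

The \emph{relaxation} $H_B$ has the same input graphs as $H$, but their drawings need to agree only on the vertices and on~$B$. Formally, each shared edge outside $B$ is replaced by $k$ parallel edges, one of each color. If $H$ is a yes-instance, then so is $H_B$, and Proposition~\ref{prop:bico} decides $H_B$.

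Assume that $H_B$ is a yes-instance. In each of its solutions, every bridge $S$ lies in a single face of $B$. So $B$ stays planar if we add a vertex adjacent to $\att(S)$. Embedding this graph and taking the face of $B$ that contains the new vertex, we find in polynomial time a cycle $Z_S$ of $B$ through $\att(S)$.

We would like to solve the instances $Z_S\cup S$ independently. The obstacle is that shared edges of different bridges may meet at a vertex of $B$, where all input graphs must order them alike. We call $B$ \emph{tame} if one of the following conditions holds.
\begin{enumerate}[label=(T\arabic*)]
\item In every solution of $H_B$, two bridges with shared edges at a common vertex of $B$ lie in different faces of~$B$.
\item There is a color in which every heavy bridge $S$ with at least two attachments contains a star with leaves $\att(S)$ and center outside~$B$.
\end{enumerate}

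The proof of the next lemma moves drawings around by one operation. Let $f$ be a face of $B$, so that its closure $\bar f$ is a disk, and let $X$ be a set of vertices on its boundary. A \emph{cell} for $X$ is a closed disk in $f\cup X$ that has $X$ on its boundary. The set $X$ has the same cyclic order around both disks, so some orientation-preserving homeomorphism from $\bar f$ to the cell fixes $X$ pointwise. Applying it \emph{squeezes} any drawing in $f\cup X$ into the cell. If some stars or $i$-bridges are drawn in $f$ without crossings, then thickening a tree in each of them gives cells for their attachment sets that are disjoint outside~$B$.

\begin{lemma}\label{lem:split}
Let $B$ be a tame large block such that $H_B$ is a yes-instance. Then $H$ is a yes-instance if and only if $Z_S\cup S$ is a yes-instance for every bridge~$S$.
\end{lemma}

\begin{proof}
The condition is necessary because $Z_S\cup S$ is a subgraph of $H$. For sufficiency, fix a solution $\Gamma$ of $H_B$. We keep its drawing of $B$, and we write $f_S$ for the face that contains the bridge $S$ in~$\Gamma$.

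\emph{Step 1: Drawing each bridge in its face.}
Up to reversal, $\att(S)$ has the same cyclic order on $Z_S$ and around $f_S$. This is trivial for at most two attachments. Otherwise, draw a star in $f_S$ with leaves $\att(S)$. Together with $Z_S$ it forms a subdivided wheel, so its rotation, which is the order around $f_S$, follows~$Z_S$.

In a solution of $Z_S\cup S$, the bridge $S$ lies on one side of $Z_S$. Map this side homeomorphically onto $\bar f_S$, sending each attachment to its position in~$\Gamma$. This gives a simultaneous drawing of $S$ in~$f_S$.

\emph{Step 2: Forming groups.}
We partition the bridges into \emph{groups} such that
\begin{enumerate}[label=(\alph*)]
\item the bridges of a group $U$ have the same face, and there is a simultaneous drawing $\Gamma_U$ of $U$ in this face, and
\item no two groups in the same face have shared edges at a common vertex of~$B$.
\end{enumerate}
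Under (T1), each bridge is its own group. Under (T2), the stars in $\Gamma$ provide cells for the heavy bridges that are disjoint outside $B$; a bridge with only one attachment gets a small cell next to it. We squeeze the drawings from Step~1 into these cells. The heavy bridges of each face now form one group, and each other bridge is its own group.

\emph{Step 3: Drawing $G^i$.}
Fix a color $i$. For a group $U$ in face $f$, view the drawing of $U\cap G^i$ in $\Gamma_U$ as a subset of the open disk $f$, and call its connected components \emph{pieces}. These are the $i$-bridges in $U$, and we keep the notation $\att$ for them. Whenever two pieces $P,Q$ of $U$ with $\att(P)\subseteq\att(Q)$ can be joined by a curve in $f$ that otherwise avoids all pieces of $U$, add this curve. This merges them into one piece. Repeat as long as possible.

Each final piece has the same attachments as one of the $i$-bridges in it. The drawing of $G^i$ in $\Gamma$ provides cells for all $i$-bridges that are disjoint outside $B$. Squeeze each piece of each group into the cell of such an $i$-bridge. Ignoring the added curves, we obtain a planar drawing of~$G^i$.

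\emph{Step 4: Comparing the colors.}
We show that the data in Proposition~\ref{prop:js} are determined by $\Gamma$ and the drawings $\Gamma_U$, independently of~$i$.

A vertex outside $B$ has the same rotation as in the drawing of its group. Now let $v$ be a vertex of $B$ and let $f$ be an incident face. By~(b), the shared edges at $v$ in $f$ belong to one group $U$. We claim that the edges of $U\cap G^i$ at $v$ keep their linear order from $\Gamma_U$. It suffices to check two consecutive edges $e,e'$. If they belong to the same piece, squeezing preserves their order. Otherwise, their pieces $P,Q$ can be joined near $v$ but were not merged. So there are vertices $p\in\att(P)\setminus\att(Q)$ and $q\in\att(Q)\setminus\att(P)$. Take a curve in $P$ from $v$ via $e$ to $p$, and a curve in $Q$ from $v$ via $e'$ to~$q$. They meet only in $v$, both before and after squeezing. Hence the order of $e,e'$ is dictated by the order of $p,q$ around $f$, which proves the claim.

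For a cycle of $B$, all vertices are on the same side as in $\Gamma$. Any other shared cycle $C$ belongs to one piece $P$ of one group~$U$. We claim that no other piece of $U$ meets the inside of $C$ before squeezing. Otherwise, take a curve inside $C$ from another piece to a point of $C$ outside $B$. Some subcurve joins a piece $Q\neq P$ to $P$ and avoids all pieces in between. As $Q$ lies inside $C$, its attachments lie on $C$. Thus $\att(Q)\subseteq\att(P)$, and the two pieces would have been merged.

After squeezing, the inside of $C$ is part of the cell of $P$. It therefore contains exactly the vertices of $U$ that are inside $C$ in $\Gamma_U$, and left and right are preserved. Proposition~\ref{prop:js} now yields a solution of~$H$.
\end{proof}

\paragraph{The Splitting Algorithm.}
Both of our algorithms maintain a set of instances, initially $\{H\}$. While some instance has a large block $B$, we first \emph{tame} $B$ by subdividing edges and adding new vertices and edges of a new color. We reject if the relaxation of the resulting instance has no solution. Otherwise, we replace the instance by the instances $Z_S\cup S$. When no large block is left, we test rotation systems with Proposition~\ref{prop:fixed}, and we accept if every instance has a solution.

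Taming cannot turn a no-instance into a yes-instance. Hence, by Lemma~\ref{lem:split}, we accept only yes-instances. Splitting creates no large block and passes each large block other than $B$ to exactly one new instance. So there are at most $n$ rounds. Splitting also creates no cutvertex and increases no degree. It remains to find a way of taming that preserves a solution.

\subsection{Vertex Cover Number + Maximum Degree-1 Neighbors}\label{sec:vc}

We work with a more general parameter, the number $\beta$ of blocks of $G$ that contain a cutvertex. The idea is to guess which heavy bridges share a face and to tie them together with a star.

\begin{theorem}\label{thm:blocks}
\SEFE{} can be solved in $2^{O(\beta^2\log(\beta+1))}\cdot n^{O(1)}$ time.
\end{theorem}

\begin{proof}
To tame $B$, consider the heavy bridges with at least two attachments. Each contains a block that meets $B$, so there are at most $\beta$ of them. In each such bridge $S$, choose a path between two distinct attachments with as few exclusive edges as possible. It has at least one exclusive edge, which we subdivide by a vertex~$t_S$. Now branch over all partitions of these bridges. For each class, add a vertex and join it, in the new color, to $\att(S)$ and $t_S$ for all $S$ in the class. Each class becomes a single bridge, and (T2) holds.

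Given a solution, we show that it extends in the branch that partitions the bridges by their faces of $B$. No vertex $t_S$ is inside a shared cycle $C$ that is not contained in $B$. Otherwise, the chosen path would meet $C$ both before and after $t_S$. Then $C$ would belong to $S$, and a detour along $C$ would save an exclusive edge.

Fix a face $f$ of $B$. Consider the vertices $t_S$ in $f$, and points of $f$ close to the middle of each boundary edge. We have just seen that no cycle of $G$ separates two of them. So one face of $G$ is incident to all these $t_S$ and to all vertices around $f$. We draw the star of the class in that face.

Taming changes no shared edge, and $Z_S$ contains a cutvertex only if $B$ does, so $\beta$ never grows. A block without cutvertices has no heavy bridges. Thus at most $\beta$ rounds branch, each in at most $\beta^\beta$ ways. Each round adds $O(\beta n)$ vertices and edges, so all instances have polynomial size. A final instance has at most $\beta$ cutvertices, each of degree at most $2\beta$, and its other vertices have degree at most~2 in the shared graph. We test all of its at most $((2\beta)!)^\beta$ rotation systems.
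\end{proof}

It remains to bound $\beta$. Let $W$ be a vertex cover of $G$ of size $\varphi=\vc(G)$. Two blocks have at most one common vertex, so at most $\varphi^2$ blocks contain two vertices of $W$. Any other block with an edge has no cycle, so it is a single edge $wx$ with $w\in W$ and $x\notin W$. At most $\varphi\Delta_1$ of these have $\deg(x)=1$. In the others, $x$ has a second neighbor $w'\in W$. Since $wx$ lies on no cycle, $x$ is the only common neighbor of $w$ and $w'$, so there are at most $\varphi^2$ such blocks. Altogether $\beta\le 2\varphi^2+\varphi\Delta_1$, and we obtain~(B).

\begin{theorem}\label{thm:vc}
\SEFE{} is FPT with respect to $\vc(G)+\Delta_1$, also when $k$ is part of the input.
\end{theorem}

\subsection{Number of Cutvertices + Maximum Degree}\label{sec:cv}

Since $\beta\le\cv(G)\cdot\Delta$, Theorem~\ref{thm:blocks} already gives an FPT algorithm. To reach the running time in (C), we guess rotations instead of partitions.

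\begin{theorem}\label{thm:cv}
\SEFE{} can be solved in $(\Delta!)^{\cv(G)}\cdot n^{O(1)}$ time, also when $k$ is part of the input.
\end{theorem}

\begin{proof}
We branch once, at the start, over all choices of a rotation $\sigma_v$ for each cutvertex $v$ of $G$. In later instances, every cutvertex of degree at least~3 will be one of these vertices, and we restrict $\sigma_v$ to its remaining edges.

To tame $B$, do the following for each cutvertex $v$ in $B$; note that $v$ has degree at least~3. Subdivide all shared edges at $v$, and connect the new vertices by a cycle of the new color in the order $\sigma_v$. This forms a wheel in the new input graph. In every solution of $H_B$, the spokes therefore appear in the order $\sigma_v$ or its reverse. If two spokes outside $B$ lie in the same face of $B$, then one of the two rim paths between them avoids $B$. They thus belong to the same bridge, and (T1) holds.

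A solution that induces the chosen rotations extends to the wheels, by drawing each rim close to its center. It then restricts to a solution of each $Z_S\cup S$ with these rotations. In a final instance, the $\sigma_v$ determine the whole rotation system of the shared graph, so one application of Proposition~\ref{prop:fixed} suffices. Each round adds $O(n)$ vertices and edges, so each of the at most $(\Delta!)^{\cv(G)}$ branches takes polynomial time.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:hard}, \ref{thm:vc}, and~\ref{thm:cv} give the three results behind the classification in~\cite{FPR23}. Since Theorem~\ref{thm:hard} holds for every fixed $k\ge3$, it also settles the entries that were left open there for fixed $k\geq 3$. In particular, adding $k$ to the degree parameters does not make them tractable.

The two tractable combinations have a common explanation: both bound the number $\beta$ of blocks that contain a cutvertex. Our algorithm for $\beta$ guesses a separate partition for each block. Can this be avoided, so that \SEFE{} is solved in $2^{O(\beta\log\beta)}\cdot n^{O(1)}$ time?

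\end{document}
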